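\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\letters}{\mathrm{alph}}
\newcommand{\pre}{\mathit{pre}}
\newcommand{\code}{\mathrm{code}}
\newcommand{\none}{\mathrm{none}}
\newcommand{\some}{\mathrm{some}}
\newcommand{\Shut}{\mathit{Shut}}
\newcommand{\Mul}{\mathsf{Mul}}
\newcommand{\Src}{\mathsf{Src}}
\newcommand{\Fil}{\mathsf{Fil}}
\newcommand{\Snk}{\mathsf{Snk}}
\newcommand{\dz}{\mathtt{0}}
\newcommand{\du}{\mathtt{1}}
\newcommand{\dt}{\mathtt{2}}
\newcommand{\nt}[1]{\langle #1\rangle}

\title{The Generative Power of Left Random Context Grammars}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
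\maketitle

\begin{abstract}
In a left random context grammar a context-free rule may be applied only if certain nonterminals occur, and certain others do not occur, to the left of the rewritten symbol. Meduna and Zemek asked in 2011 which languages these grammars generate. We prove that they generate exactly the context-sensitive languages without erasing rules, and exactly the recursively enumerable languages with them. Earlier characterizations needed either rules that look to the right or an additional synchronization mechanism. We also prove that both kinds of conditions are necessary. If only presence or only absence can be tested, then membership and emptiness are decidable and some context-sensitive language cannot be generated, even when erasing is allowed and every rule may choose the side it inspects.
\end{abstract}

\section{Introduction}

Random context grammars, introduced by van der Walt \cite{vdW72}, are one of the basic models of regulated rewriting. Each rule consists of a context-free production, a set of \emph{permitting} nonterminals, and a set of \emph{forbidding} nonterminals. It is applicable if the sentential form contains all of the former and none of the latter. With erasing rules these grammars generate all recursively enumerable languages. Without erasing rules, in which case they are called \emph{propagating}, they generate a proper subfamily of the context-sensitive languages \cite{DP89}.

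In the \emph{one-sided} random context grammars of Meduna and Zemek \cite{MZ11}, a \emph{left rule} checks its conditions only to the left of the rewritten symbol, and a \emph{right rule} only to the right. When all features are available, these grammars generate the recursively enumerable languages, and the propagating ones generate the context-sensitive languages \cite{MZ11}. Removing a feature leads to three questions, left open in \cite{MZ11} and in the monograph \cite{MZ14}:
\begin{itemize}
\item What is the power of \emph{left} random context grammars, which have no right rules, and does it depend on erasing rules? It is known that right rules are needed for at most two nonterminals, also in the propagating case \cite{MZ12a}, and that two right rules suffice if erasing is allowed \cite{MZ14a}. Left conditions alone suffice in models with global synchronization, such as ET0L tables \cite{MZ13} or cooperating components \cite{GMM10}. On the other hand, left grammars with only forbidding conditions generate only context-free languages \cite{GMM10}.
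\item What is the power of one-sided grammars with only permitting conditions? The propagating ones can be simulated by propagating scattered context grammars \cite{MZ14}. If they generated all context-sensitive languages, this would settle a problem that goes back to Greibach and Hopcroft \cite{GH69}.
\item What is the power of one-sided grammars with only forbidding conditions? They are equivalent to a class of selective substitution grammars \cite{MZ12b}.
\end{itemize}

We answer the first question completely. Left random context grammars generate exactly the recursively enumerable languages, and the propagating ones exactly the context-sensitive languages. So right rules can always be eliminated, and erasing rules cannot. For the other two questions we do not obtain an exact characterization, but we show that both families consist of recursive languages and that neither contains all context-sensitive languages.

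These results follow from a Simulation Theorem and a Regularity Theorem. The difficulty in the first is that information only flows to the right. A symbol cannot wait for an acknowledgement, and so the symbols to its right may miss any part of what it does. Moreover, a propagating grammar has only linearly many symbols with which to simulate a computation of exponential length. We let the left half of the sentential form produce at most $K^n$ signals, and let each of $n$ symbols in the right half divide their number by $K$ while processing them. If one signal survives, none was missed. Excluding losses by weakly computing a function and then its inverse is an idea from lower bounds for lossy channel systems \cite{Sch02}. Here the entire computation has to take place during the divisions.

The Regularity Theorem rests on a well-quasi-order that allows symbols to imitate each other in the presence of both left and right conditions. For conditions that ignore the order of symbols, imitation is a standard tool. It is used for permitting grammars in \cite{EW02,Zet10}, and for immediate observation Petri nets in \cite{RWE20}. The forbidding case is simpler, and extends the known recursiveness of ordinary forbidding languages \cite{BF94}.

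Sections \ref{sec:prelim} and \ref{sec:grammars} fix notation and define the grammars. In Section \ref{sec:theorems} we state the two theorems and deduce the results above. Section \ref{sec:reg} proves the Regularity Theorem, and Section \ref{sec:sim} proves the Simulation Theorem, our main result. Section \ref{sec:gaps} gives an explicit language that is not one-sided permitting.

\section{Preliminaries}\label{sec:prelim}

\noindent\textbf{Words.}
The set of letters of a word $u$ is $\letters(u)$, and $u[i]$ is its $i$-th letter. We write $u\sqsubseteq v$ if $u$ is a \emph{subword} of $v$, that is, arises from $v$ by deleting letters. A word is \emph{stutter-free} if adjacent letters are always different. For $u,v$ of equal length, $u\otimes v$ is the word of pairs $(u[1],v[1])(u[2],v[2])\cdots$.

\medskip\noindent\textbf{Languages.}
Finite automata are nondeterministic, with one initial state and no $\varepsilon$-transitions. The \emph{context-sensitive} languages are the languages of nonempty words accepted in nondeterministic linear space. Every recursively enumerable language is a homomorphic image of a context-sensitive language, and even of a propagating scattered context language \cite{GH69}. We use the characterization of context-sensitive languages by letter-to-letter transducers.

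\begin{fact}[\cite{Ris02,CM06}]\label{fact:sync}
For every context-sensitive $L\subseteq\Sigma^+$ there are an alphabet $\Lambda$ and regular languages $I,F\subseteq\Lambda^+$ and $B_a\subseteq(\Lambda\times\Lambda)^+$, for $a\in\Sigma$, with the following property. A nonempty word $a_1\cdots a_m$ is in $L$ iff there are words $v_0,\ldots,v_m$ of equal length such that $v_0\in I$, $v_m\in F$, and $v_{j-1}\otimes v_j\in B_{a_j}$ for $1\le j\le m$.
\end{fact}

\noindent The usual statement allows the $v_j$ to be empty. Prefixing them with a fixed letter gives the form above.

\medskip\noindent\textbf{Well-quasi-orders.}
A quasi-order $\le$ is a \emph{well-quasi-order} (wqo) if every infinite sequence $x_1,x_2,\ldots$ has indices $i<j$ with $x_i\le x_j$. Then every infinite sequence has an infinite ascending subsequence, and every set $M$ has a finite \emph{basis}, a subset that contains an element below each element of $M$. Finite products of wqos are wqos. A quasi-order on words is \emph{monotone} if $u\le v$ and $u'\le v'$ imply $uu'\le vv'$. By Higman's lemma \cite{Hig52}, $\sqsubseteq$ is a monotone wqo.

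\begin{fact}[\cite{EHR83}]\label{fact:ehr}
A language that is upward closed for a monotone wqo on the words over a finite alphabet is regular.
\end{fact}

\section{One-Sided and Left Random Context Grammars}\label{sec:grammars}

\begin{definition}[\cite{MZ11}]
A \emph{one-sided random context grammar} is a tuple $G=(N,T,P_L,P_R,S)$, where $N$ and $T$ are disjoint alphabets of nonterminals and terminals, $S\in N$, and $P_L,P_R$ are finite sets of \emph{left} and \emph{right rules}. Let $V=N\cup T$. A rule has the form $(A\to x,U,W)$ with $A\in N$, $x\in V^*$ and $U,W\subseteq N$. A left rule allows the step $uAv\Rightarrow uxv$ if
\[ U\subseteq\letters(u)\quad\text{and}\quad W\cap\letters(u)=\emptyset. \]
A right rule allows it if the same holds with $v$ in place of $u$. We put $L(G)=\{w\in T^*\mid S\Rightarrow^*w\}$ and $\pre^*(w)=\{\alpha\in V^*\mid\alpha\Rightarrow^*w\}$.

The grammar is a \emph{left random context grammar} if $P_R=\emptyset$. It is \emph{propagating} if all rules have $x\ne\varepsilon$, \emph{permitting} if all rules have $W=\emptyset$, and \emph{forbidding} if all rules have $U=\emptyset$.
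\end{definition}

\begin{example}\label{ex:lossy}
Take the unconditional rules $S\to AB$, $A\to aA'$, $A'\to A$, $A\to\varepsilon$, $B\to\varepsilon$, and the left rules
\[ (B\to B',\{A\},\emptyset),\qquad (B'\to bBc,\{A'\},\emptyset). \]
Each round of $B$ requires an application of $A\to aA'$, but $A$ can perform rounds that $B$ does not notice. The language is therefore $\{a^nb^mc^m\mid n\ge m\ge0\}$. A right rule would let $A$ wait for $B$.
\end{example}

Conditions only mention nonterminals. Hence, for a homomorphism $h$, replacing each terminal $a$ in the rules of $G$ by $h(a)$ gives a grammar $h(G)$ for $h(L(G))$. If $G$ is left, permitting, or forbidding, then so is $h(G)$.

\section{Regularity and Simulation Theorems}\label{sec:theorems}

The first theorem limits grammars with a single kind of condition.

\begin{theorem}[Regularity]\label{thm:reg}
Let $G$ be a one-sided permitting or one-sided forbidding grammar. Then $\pre^*(w)$ is regular for every $w\in T^*$.
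\end{theorem}

The second shows that with both kinds of conditions the losses of Example \ref{ex:lossy} can be ruled out, without using any extra space.

\begin{theorem}[Simulation]\label{thm:sim}
Every context-sensitive language is generated by a propagating left random context grammar.
\end{theorem}

\subsection{Generative power and decidability}

\begin{theorem}\label{thm:power}
Propagating left random context grammars generate exactly the context-sensitive languages. Left random context grammars generate exactly the recursively enumerable languages.
\end{theorem}
\begin{proof}
A Turing machine can guess a derivation, and needs only linear space if the grammar is propagating. Together with Theorem \ref{thm:sim} this gives the first claim. A recursively enumerable language has the form $h(L)$ with $L$ context-sensitive. It is generated by $h(G)$, where $G$ is the grammar for $L$ from Theorem \ref{thm:sim}.
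\end{proof}

It follows that one table suffices in the corresponding characterizations by left random context ET0L grammars \cite{MZ13}, where all symbols are rewritten in parallel. Indeed, add an unconditional rule $Y\to Y$ for every $Y\in V$. Then every ordinary step is a parallel step, and every parallel step can be carried out by ordinary steps from right to left.

\begin{theorem}\label{thm:dec}
Membership and emptiness are decidable for one-sided permitting grammars and for one-sided forbidding grammars. Some context-sensitive language, and even some propagating scattered context language, is generated by no grammar of either kind.
\end{theorem}
\begin{proof}
Membership is semidecidable by enumerating derivations. By Theorem \ref{thm:reg}, $w\notin L(G)$ iff there is a regular $R\subseteq V^*$ that contains $w$, does not contain $S$, and is closed under one-step predecessors. These conditions are decidable for a given $R$, because $\Rightarrow$ is computed by a finite transducer. So non-membership is semidecidable too. Further, $L(G)\neq\emptyset$ iff $\varepsilon\in L(h(G))$, where $h$ erases all terminals.

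Finally, choose a propagating scattered context language $L$ and a homomorphism $h$ such that $h(L)$ is not recursive. If a grammar $G$ of either kind generated $L$, then $h(G)$ would contradict the first claim.
\end{proof}

\section{Regularity Theorem for permitting and forbidding grammars}\label{sec:reg}

We show that a derivation survives the deletion of symbols in a forbidding grammar, and the insertion of suitably placed copies in a permitting grammar. Both operations induce wqos, and so Fact \ref{fact:ehr} can be applied.

\paragraph{Outcomes and copy maps.}
A derivation $\alpha\Rightarrow^*w\in T^*$ factors $w$ as $w_1\cdots w_{|\alpha|}$, where $w_i$ descends from position $i$ of $\alpha$. We call $(w_1,\ldots,w_{|\alpha|})$ an \emph{outcome} of $\alpha$.

\begin{lemma}[Deletion Lemma]
Let $G$ be forbidding. Deleting some positions from $\alpha$, and the corresponding entries from an outcome of $\alpha$, gives an outcome of the resulting word.
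\end{lemma}
\begin{proof}
Omit the steps that rewrite descendants of deleted positions. The left and right contexts of the remaining steps only lose letters, so these steps are still allowed.
\end{proof}

A symbol can imitate another one if it sees, on each side, an imitator of everything that the original sees on that side.

\begin{definition}
A \emph{copy map} from $v$ to $u$ is a surjection $f$ from the positions of $v$ onto those of $u$ such that for every position $p$ of $v$:
\begin{itemize}
\item $v[p]=u[f(p)]$;
\item every position $i<f(p)$ has a preimage smaller than $p$;
\item every position $i>f(p)$ has a preimage larger than $p$.
\end{itemize}
We write $u\preceq v$ if such a map exists.
\end{definition}

\begin{example}
We have $ab\preceq abab$, by the map with values $1,2,1,2$. But $ab\not\preceq aba$, since the last $a$ has no $b$ to its right.
\end{example}

\begin{lemma}[Copy Lemma]
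Let $G$ be permitting, let $f$ be a copy map from $\beta$ to $\alpha$, and let $(w_1,\ldots,w_{|\alpha|})$ be an outcome of $\alpha$. Then $(w_{f(1)},\ldots,w_{f(|\beta|)})$ is an outcome of $\beta$.
\end{lemma}
\begin{proof}
We use induction on the length of the derivation. For length $0$ the claim holds because $f$ preserves letters. Otherwise, let the first step $\alpha\Rightarrow\alpha'$ replace position $i$ by $x$, say with a left rule. Every $p\in f^{-1}(i)$ has to its left a preimage of each position smaller than $i$. These preimages are not in $f^{-1}(i)$, so the rule can be applied to all positions of $f^{-1}(i)$ in turn. Right rules are symmetric. Let $\beta'$ be the result.

Define $f'$ from $\beta'$ to $\alpha'$ as follows. On positions that were not rewritten it acts like $f$, and it sends the $k$-th letter of each new copy of $x$ to the $k$-th letter of $x$. This is a copy map. If both positions of $\alpha'$ under comparison lie in $x$, the required preimage is found in the same copy of $x$. Otherwise it is the preimage provided by $f$, or a child of it. Now apply the induction hypothesis to $f'$.
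\end{proof}

\paragraph{The copy order is a wqo.}
Intuitively, a sufficiently rich word contains one occurrence of $u$ far to the left and one far to the right, and these supply the context for all other positions.

\begin{lemma}[Order Lemma]
For every finite alphabet $A$, the relation $\preceq$ is a monotone wqo on $A^*$.
\end{lemma}
\begin{proof}
Identities, compositions and concatenations of copy maps are copy maps, so $\preceq$ is a monotone quasi-order. We prove that it is a wqo by induction on $|A|$, the case $A=\emptyset$ being trivial. Call a word \emph{full} if it contains every letter of $A$. Its \emph{rank} is the largest number of full words into which it can be factored, and is $0$ if the word is not full. Consider an infinite sequence of words.

Suppose that the ranks are bounded. By repeatedly cutting off the shortest full prefix, write each word as $x_1a_1\cdots x_ka_kx_{k+1}$, where $k$ is at most its rank, the $a_i$ are letters, and no $x_i$ is full. On an infinite subsequence, $k$, the letters $a_i$ and the sets $\letters(x_i)$ are constant. By induction and closure under products, there are two words of this subsequence such that each $x_i$ of the earlier one is below the corresponding factor of the later one. By monotonicity the words themselves are related.

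Suppose now that the ranks are unbounded. We may assume that they are positive and strictly increasing. For each word form two decorated versions, one underlining the first occurrence of every letter and one underlining the last. By Higman's lemma we may assume that both decorated sequences ascend for $\sqsubseteq$. Let $u$ be the first word, and $v$ a later one of rank at least $2|u|+2$. Write $v=v_1v_2$, where each of $v_1,v_2$ is a concatenation of $|u|+1$ full words.

There is a subword embedding of $u$ into $v$ that sends first occurrences to first occurrences. It maps the shortest full prefix of $u$ into the first full factor of $v_1$, because this prefix ends with a first occurrence. Keep this part of the embedding, and send the remaining letters of $u$ into the following full factors, one letter each. The result is an embedding $e_1$ of $u$ into the prefix $v_1$ that preserves first occurrences. Symmetrically, there is an embedding $e_2$ into the suffix $v_2$ that preserves last occurrences.

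Put $f(e_1(i))=f(e_2(i))=i$. For any other position $p$ of $v$, let $f(p)$ be the first occurrence of $v[p]$ in $u$ if $p$ lies in $v_1$, and the last occurrence otherwise. In all cases $e_1(f(p))\le p\le e_2(f(p))$. Hence $i<f(p)$ implies $e_1(i)<p$, and $i>f(p)$ implies $e_2(i)>p$. So $u\preceq v$.
\end{proof}

\paragraph{Proof of the Regularity Theorem.}
Symbols that contribute to $w$ must be neither copied nor deleted. As with the cargo nodes of \cite{RWE20}, the size of the target bounds their number.

\begin{proof}[Proof of Theorem \ref{thm:reg}]
Let $\overline V$ be a marked copy of $V$. Given $\alpha$ and an outcome $(w_i)_i$, mark the positions $i$ with $w_i\ne\varepsilon$. This gives a \emph{marked form}, which is a word over $N\cup\overline V$. Let $D$ be the set of marked forms that arise from outcomes with concatenation $w$. Each has at most $|w|$ marked letters. Since $\pre^*(w)$ is the image of $D$ under removal of marks, it suffices to show that $D$ is regular.

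Let $\trianglelefteq$ be $\preceq$ in the permitting case and $\sqsubseteq$ in the forbidding case. For words $x,y$ over $N\cup\overline V$, put $x\le y$ if both have more than $|w|$ marked letters, or if
\[ x=u_0Y_1u_1\cdots Y_ku_k,\qquad y=v_0Y_1v_1\cdots Y_kv_k \]
with $k\le|w|$, $Y_i\in\overline V$, $u_i,v_i\in N^*$ and $u_i\trianglelefteq v_i$ for all $i$. This quasi-order is monotone. It is a wqo, because the words fall into finitely many classes, on each of which it is either universal or a finite product of wqos.

Let $x\le y$. In the permitting case, suppose $x\in D$. Concatenating the copy maps of the factors gives a copy map from $y$ to $x$ that is an increasing bijection on marked positions. So $y\in D$ by the Copy Lemma. In the forbidding case, $y\in D$ implies $x\in D$ by the Deletion Lemma. Thus $D$ or its complement is upward closed, and $D$ is regular by Fact \ref{fact:ehr}.
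\end{proof}

\section{Simulation Theorem for left random context grammars}\label{sec:sim}

The proof has three steps. We first recognize context-sensitive languages by chains of transducers, each of which shortens its input by a fixed factor. We then implement such chains by arrays of finite-state agents that only look to the left. Finally, we turn the arrays into a grammar.

\paragraph{Funnels.}
In Fact \ref{fact:sync} all words $v_j$ have the same length. We need a variant in which the length of each word is prescribed exactly and ends at $1$.

\begin{definition}
A \emph{funnel} of degree $K\ge2$ over $\Sigma$ consists of an alphabet $\Gamma$ containing a \emph{blank} $\square$, a regular language $R_0\subseteq\Gamma^*$, and a regular language $R_a\subseteq(\Gamma^K\times\Gamma)^*$ for each $a\in\Sigma$. We write
\[ x_1\cdots x_l\xrightarrow{a}\gamma_1\cdots\gamma_l\quad\text{if}\quad(x_1,\gamma_1)\cdots(x_l,\gamma_l)\in R_a, \]
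and call $x_i$ the \emph{block} of the $i$-th position of the word on the right. The funnel \emph{accepts} $a_1\cdots a_n$ if there is a chain $u_0\xrightarrow{a_1}u_1\xrightarrow{a_2}\cdots\xrightarrow{a_n}u_n$ with $u_0\in R_0$ and $u_n=\square$.
\end{definition}

In such a chain $|u_j|=K^{n-j}$. The last words are too short to hold a long computation. So we compute during the first half of the chain, guessing the second half of the input, and check the guesses afterwards.

\begin{lemma}[Funnel Lemma]
Let $L\subseteq\Sigma^+$ be a context-sensitive language all of whose words have even length at least $6$. There is an alphabet $\Gamma$ such that, for every sufficiently large $K$, some funnel of degree $K$ with alphabet $\Gamma$ accepts exactly $L$.
\end{lemma}
\begin{proof}
The language
\[ L'=\{(a_1,b_1)\cdots(a_m,b_m)\mid a_1\cdots a_mb_m\cdots b_1\in L\} \]
is context-sensitive. Take $\Lambda$, $I$, $F$ and $B_{(a,b)}$ for $L'$ from Fact \ref{fact:sync}. Let $\kappa\ge2$ bound the numbers of states of automata for these languages. The conditions on $v_0,\ldots,v_m$ are checked by a product of $m+2$ of these automata. So if such words exist, they can be chosen of length at most $\kappa^{m+2}$.

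\smallskip\noindent\emph{Construction.}
Let $\Gamma$ be the disjoint union of $\Lambda$, $\Sigma$ and $\{\square\}$, and let $K\ge\kappa^5$. Let $\pi$ be the homomorphism that erases blanks, and put $R_0=\pi^{-1}(I)$. With $C=\{(b,b)\mid b\in\Sigma\}$ and $F'=\{v\otimes\square^{|v|}\mid v\in F\}$, define
\[ E_a=\bigcup_{b\in\Sigma}B_{(a,b)}\,C^*\,(\square,b)\ \cup\ F'\,C^*\,(a,\square)\ \cup\ C^*\,(a,\square). \]
If a block $x$ has at most one non-blank position, let $\hat x$ be the letter at this position, or $\square$ if there is none. Let $R_a$ contain $(x_1,\gamma_1)\cdots(x_l,\gamma_l)$ iff all $\hat x_i$ are defined and deleting the pairs $(\square,\square)$ from $(\hat x_1,\gamma_1)\cdots(\hat x_l,\gamma_l)$ leaves a word of $E_a$. This language is regular.

\smallskip\noindent\emph{Every accepted word is in $L$.}
If $u\xrightarrow{a}u'$, then for some $\sigma\in\Sigma^*$ the pair $(\pi(u),\pi(u'))$ is
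\begin{itemize}
\item a \emph{push} $(v\sigma,\,v'\sigma b)$ with $v\otimes v'\in B_{(a,b)}$, or
\item a \emph{turn} $(v\sigma a,\,\sigma)$ with $v\in F$, or
\item a \emph{pop} $(\sigma a,\,\sigma)$.
\end{itemize}
Here $v$ and $v'$ are nonempty. An accepting chain for $a_1\cdots a_n$ has $\pi(u_0)\in I\subseteq\Lambda^+$ and $\pi(u_n)=\varepsilon$. So it consists of some number $m\geq 1$ of pushes, one turn, and then pops. The pushes produce words $\pi(u_j)=v_jb_1\cdots b_j$, and $v_0,\ldots,v_m$ witness that $(a_1,b_1)\cdots(a_m,b_m)\in L'$. The remaining steps force $a_{m+1}\cdots a_n=b_m\cdots b_1$. Hence $a_1\cdots a_n\in L$.

\smallskip\noindent\emph{Every word of $L$ is accepted.}
Let $a_1\cdots a_mb_m\cdots b_1\in L$, and take witnesses $v_0,\ldots,v_m$ of length $t\le\kappa^{m+2}$. Since $m\ge3$, we have $t\le K^{m-2}$. Address the positions of $u_j$ by the strings of $2m-j$ digits in base $K$, in lexicographic order. The block of position $z$ of $u_j$ consists of the one-digit extensions of $z$ in $u_{j-1}$. Choose digit strings $z_1<\cdots<z_t$ of length $m-2$. In $u_j$ we place
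\begin{itemize}
\item the letter $v_j[k]$ at position $\dz z_k\dz^{m-j+1}$, for $1\le k\le t$, provided that $j\le m$;
\item the letter $b_i$ at position $\dt^{i-1}\du\dz^{2m-i-j}$, for $1\le i\le m$, provided that $i\le j\le 2m-i$.
\end{itemize}
Exponents of digits denote repetition. All other positions are blank. Then $u_0\in R_0$ and $u_{2m}=\square$. In step $j$ of the chain, the pairs different from $(\square,\square)$ are the following:
\[
\begin{array}{lll}
\text{position of }u_j&\text{pair}&\text{present if}\\ \hline
\dz z_k\dz^{m-j+1}&(v_{j-1}[k],v_j[k])&j\le m\\
\dz z_k&(v_m[k],\square)&j=m+1\\
\dt^{i-1}\du\dz^{2m-i-j}&(b_i,b_i)&i<j\le 2m-i\\
\dt^{j-1}\du\dz^{2m-2j}&(\square,b_j)&j\le m\\
\dt^{2m-j}&(b_{2m-j+1},\square)&j>m
\end{array}
\]
For fixed $j$ these positions are distinct. They increase from row to row, and within a row with $k$ or $i$. Each non-blank position of $u_{j-1}$ accounts for a separate entry, so no block contains two of them. For $j\le m$ the pairs spell a word of $B_{(a_j,b_j)}C^*(\square,b_j)$. For $j=m+1$ they spell a word of $F'C^*(b_m,\square)$, and for $j>m+1$ a word of $C^*(b_{2m-j+1},\square)$. So the $u_j$ form an accepting chain.
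\end{proof}

From now on we fix a funnel of degree $K=2\ell+4$, where $2^\ell\ge|\Gamma|$. The Funnel Lemma provides such funnels because $\Gamma$ does not depend on $K$.

\paragraph{Agents and arrays.}
An \emph{agent} has finitely many states, an initial state, a set of final states, and transitions between states. Different agents have disjoint sets of states. Each transition has a \emph{guard} $\none(Y)$ or $\some(Y)$, where $Y$ is a set of states of any agents. A transition with guard $\none(\emptyset)$ is \emph{unguarded}.

An \emph{array} is a finite sequence of agents, with repetitions allowed, and a \emph{configuration} assigns a state to each member. In a step, one member takes a transition whose guard holds. The guard $\some(Y)$ holds if a member strictly to its left is in a state of $Y$, and $\none(Y)$ holds otherwise. A \emph{run} is a finite sequence of configurations that starts with all members in their initial states and proceeds by steps. Its indices are called \emph{moments}. It is \emph{successful} if all members end in final states.

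A member has no influence on the members to its left. We can therefore build runs from left to right: given a run of a prefix of the array, we insert steps of the next member at moments where their guards hold.

\paragraph{Multipliers and windows.}
The \emph{multiplier} $\Mul$ has states $p_0,\ldots,p_K$ and \emph{shut} states $s_1,\ldots,s_{K-1}$. Let $\Shut$ be the set of shut states. The initial state is $p_0$, all states are final, and the transitions are
\[ p_0\xrightarrow{\none(\Shut)}p_1,\qquad p_i\to s_i\to p_{i+1}\quad(1\le i<K),\qquad p_K\xrightarrow{\some(\Shut)}p_0. \]
Consider a run of an array that begins with $n$ multipliers. For $0\le j\le n$, a \emph{$j$-window} is a maximal interval of moments at which none of the first $j$ multipliers is shut. Intuitively, for each window that it notices a multiplier earns the right to make $K-1$ cuts.

\begin{lemma}[Window Lemma]
Every such run has at most $K^n$ $n$-windows. The array $\Mul^n$ has a run with exactly $K^n$ $n$-windows.
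\end{lemma}
\begin{proof}
We use induction on $n$. Every run has exactly one $0$-window. Let $n\ge1$.

The $n$-th multiplier moves from $p_0$ to $p_1$ only inside an $(n-1)$-window. Between two such moves it moves from $p_K$ to $p_0$, which happens outside all $(n-1)$-windows. So it leaves $p_0$ at most $K^{n-1}$ times, and leaves a shut state at most $(K-1)K^{n-1}$ times. An $n$-window begins either together with an $(n-1)$-window or when the $n$-th multiplier leaves a shut state. Hence there are at most $K^{n-1}+(K-1)K^{n-1}=K^n$ of them.

For the second claim, take a run of $\Mul^{n-1}$ with $K^{n-1}$ windows. In each window insert the path of the $n$-th multiplier from $p_0$ to $p_K$. Between consecutive windows insert its move back to $p_0$. This splits every window into $K$ windows.
\end{proof}

\paragraph{Colors and codes.}
An agent sees all agents to its left, but we want it to receive information only through its neighbor. We achieve this with three \emph{colors} $0,1,2$, where a color can be read only while all preceding senders show it. An agent can then only pass on a subword of what it receives, and the encoding has to allow for this.

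Give each $\gamma\in\Gamma$ a distinct name $h_1\cdots h_\ell\in\{0,1\}^\ell$, and put
\[ \code(\gamma)=0\,2\,1\,2\,h_1\,2\,h_2\,2\cdots h_\ell\,2. \]
Each code has length $K$ and contains all three colors. We extend $\code$ to an injective homomorphism on $\Gamma^*$. Every word $\code(u)$ is stutter-free.

We now define a source, a filter for each letter of $\Sigma$, and a sink. They are built from paths with fresh, non-final inner states, using two instructions:
\begin{itemize}
\item \emph{Show $c$} consists of two unguarded transitions. The state between them has color $c$. No other states have a color.
\item \emph{Read $c$} is a transition with guard $\none(Y_c)$, where $Y_c$ contains all states of the source and of the filters that do not have color $c$.
\end{itemize}
Showing or reading a word means showing or reading its letters in order.

The \emph{source} $\Src$ is obtained from an automaton for $R_0$. For each state $q$ of the automaton it has states $q,q'$ and a transition from $q'$ to $q$ with guard $\some(\Shut)$. For each transition $q\xrightarrow{\gamma}r$ it has a path from $q$ to $r'$, which takes one transition with guard $\none(\Shut)$ and then shows $\code(\gamma)$. The initial state is that of the automaton, and $r'$ is final iff $r$ is final in the automaton. No other states are final.

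The \emph{filter} $\Fil_a$ is obtained from an automaton for $R_a$, keeping its initial and final states. Each transition labeled $(\gamma_1\cdots\gamma_K,\gamma)$ is replaced by a path that reads $\code(\gamma_1\cdots\gamma_K)$ and shows $\code(\gamma)=c_1\cdots c_K$. The two are interleaved as follows: $c_i$ is shown immediately after the first occurrence of $c_i$ in $\code(\gamma_i)$ has been read.

The \emph{sink} $\Snk$ is a single path from its initial state to its final state, which reads $\code(\square)$.

\begin{lemma}[Array Lemma]
The funnel accepts $a_1\cdots a_n$ iff the array
\[ \Mul^n\ \Src\ \Fil_{a_1}\cdots\Fil_{a_n}\ \Snk \]
has a successful run.
\end{lemma}
\begin{proof}
Consider a successful run. Since all members end in final states, there are words $u_j,u'_j\in\Gamma^*$, for $0\le j\le n$, such that
\begin{itemize}
\item the source has shown $\code(u_0)$, and $u_0\in R_0$;
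\item the $j$-th filter has read $\code(u'_{j-1})$ and shown $\code(u_j)$, and $u'_{j-1}\xrightarrow{a_j}u_j$;
\item the sink has read $\code(u'_n)$, and $u'_n=\square$.
\end{itemize}
The source begins each letter of $u_0$ inside an $n$-window, and between two letters it passes the guard $\some(\Shut)$. So $|u_0|\le K^n$ by the Window Lemma.

When a member reads $c$, its left neighbor is the source or a filter, and so is in the middle of showing $c$. The word read is stutter-free, so consecutive reads take place during different show instructions of this neighbor. It follows that $\code(u'_j)\sqsubseteq\code(u_j)$ for all $j$. Therefore
\[ K^n\ge|u_0|\ge|u'_0|=K|u_1|\ge K|u'_1|=\cdots=K^n|u_n|\ge K^n|u'_n|=K^n. \]
Equality holds throughout. A subword of full length is the whole word, so $u'_j=u_j$ for all $j$. Thus $u_0,\ldots,u_n$ is an accepting chain.

Conversely, let $u_0,\ldots,u_n$ be an accepting chain, so that $|u_0|=K^n$. We claim for $0\le j\le n$, writing $\code(u_j)=c_1\cdots c_l$:
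\begin{quote}
The array $\Mul^n\,\Src\,\Fil_{a_1}\cdots\Fil_{a_j}$ has a successful run with moments $t_1<\cdots<t_l$ such that at $t_i$ the source and all $j$ filters have color $c_i$.
\end{quote}
For $j=0$, take a run of $\Mul^n$ with $K^n$ $n$-windows and an accepting path of the automaton for $R_0$ on $u_0$. In the $i$-th window insert the path of the source for the $i$-th transition. Between consecutive windows insert the move from the primed state to the unprimed one.

Assume the claim for some $j<n$. The filter $\Fil_{a_{j+1}}$ has a path from its initial state to a final state that reads $\code(u_j)$ and shows $\code(u_{j+1})$. By construction this path splits into $l$ segments, where the $i$-th segment reads $c_i$ and then possibly shows the same color $c_i$. Insert the $i$-th segment at $t_i$, where its guard holds. Whenever the new filter shows a color, the source and all earlier filters have that color too. This proves the claim for $j+1$.

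Finally, $u_n=\square$, so the reads of the sink can be inserted at the moments given by the claim for $j=n$.
\end{proof}

\paragraph{Proof of the Simulation Theorem.}
Each member of the array becomes a nonterminal. A member that turned into a terminal too early would become invisible. We prevent this with one more nonterminal at the left end, which divides the derivation into phases.

\begin{proof}[Proof of Theorem \ref{thm:sim}]
Let $L\subseteq T^+$ be context-sensitive. Every word of length at least $15$ has the form
\begin{equation}\label{eq:split}
d\;x_n\cdots x_1\;z\;y_1\cdots y_n\;e,
\end{equation}
where $d,e,x_i,y_i\in T$, the word $z$ has length between $1$ and $4$, and $n\ge6$ is even. Propagating left random context grammars generate all finite subsets of $T^+$. Their languages are closed under union, by taking disjoint nonterminals and a new start symbol. So it suffices to generate the words of $L$ of the form \eqref{eq:split} for fixed $d$, $z$ and $e$.

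Let $\widehat L$ consist of the words $(x_1,y_1)\cdots(x_n,y_n)$ over $\Sigma=T\times T$ such that $n\ge6$ is even and the word \eqref{eq:split} is in $L$. This language is context-sensitive. By the Funnel Lemma it is accepted by a funnel of the degree fixed above. Consider the agents for this funnel.

The nonterminals of our grammar are $S$, $X$, $Z_1$, $Z_2$, and the pairs $\nt{q,o}$, where $q$ is a state of an agent and $o\in T\cup\{z\}$. Inside a pair, the name of an agent stands for its initial state. For a set $Y$ of states, $\nt{Y}$ is the set of pairs with first component in $Y$. The rules, all of them left rules, are:
\[
\begin{array}{llll}
\text{production}&\text{permitting}&\text{forbidding}&\text{for}\\ \hline
S\to Z_1X\nt{\Snk,e}&\emptyset&\emptyset&\\
Z_1\to Z_2,\quad Z_2\to d&\emptyset&\emptyset&\\
X\to\nt{\Mul,x}\,X\,\nt{\Fil_{(x,y)},y}&\{Z_1\}&\emptyset&x,y\in T\\
X\to\nt{\Src,z}&\{Z_1\}&\emptyset&\\
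\nt{q,o}\to\nt{r,o}&\{Z_2\}&\nt{Y}&q\xrightarrow{\none(Y)}r\\
\nt{q,o}\to\nt{r,o}&\{Z_2,A\}&\emptyset&q\xrightarrow{\some(Y)}r,\ A\in\nt{Y}\\
\nt{q,o}\to o&\emptyset&\{Z_1,Z_2\}&q\text{ final}
\end{array}
\]
No rule is erasing. In a derivation of a terminal word, the first symbol is successively $S$, $Z_1$, $Z_2$ and $d$. While it is $Z_1$, no pair can be rewritten, and afterwards $X$ cannot be rewritten. So the step $Z_1\to Z_2$ produces a form
\[ Z_2\,\nt{\Mul,x_n}\cdots\nt{\Mul,x_1}\,\nt{\Src,z}\,\nt{\Fil_{(x_1,y_1)},y_1}\cdots\nt{\Fil_{(x_n,y_n)},y_n}\,\nt{\Snk,e} \]
with $n\ge0$, and every such form can be produced. While $Z_2$ is present, the steps on pairs are exactly the steps of the array in the first components. Once $Z_2$ has become $d$, the derivation can be completed iff all these states are final, and it then yields the word \eqref{eq:split}. By the Array Lemma, this is possible iff $(x_1,y_1)\cdots(x_n,y_n)\in\widehat L$.
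\end{proof}

\section{Length gaps of permitting languages}\label{sec:gaps}

The separating language of Theorem \ref{thm:dec} encodes an undecidable problem. For permitting grammars the lemmas of Section \ref{sec:reg} give a simpler one. Related bounds are known for propagating grammars whose permitting conditions refer to the whole sentential form \cite{EW02,GT17}.

\begin{theorem}
Let $G$ be a one-sided permitting grammar, possibly with erasing rules, such that $L(G)$ is infinite. There is a constant $c$ such that for every $n\ge1$ some word of $L(G)$ has length between $n$ and $cn$. In particular, $L(G)\neq\{a^{k!}\mid k\ge1\}$.
\end{theorem}
\begin{proof}
Let $M$ be the set of marked forms that arise from all outcomes of all $\alpha$ with $S\Rightarrow^*\alpha$. By the Order Lemma for the alphabet $N\cup\overline V$, it has a finite basis for $\preceq$. For each basis element fix an outcome from which it arises, and let $b$ bound the lengths of the entries of these outcomes. Let $r\ge1$ bound the lengths of the right-hand sides of the rules.

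Take a derivation of a word of length at least $n$, and mark each of its forms according to the rest of the derivation. The number of marked positions starts at $1$, ends at $n$ or more, and grows by less than $r$ in each step. So some $y\in M$ has $k$ marked positions with $n\le k<n+r$. Apply the Copy Lemma to a basis element below $y$. It gives an outcome of the form underlying $y$ in which every marked position yields between $1$ and $b$ letters, and every other position yields none. This form is derivable from $S$, so $L(G)$ has a word of length between $n$ and $b(n+r)\le b(r+1)n$.
\end{proof}

\section{Conclusion}

Random context conditions that only look to the left characterize the context-sensitive languages, and with erasing rules the recursively enumerable languages. Neither characterization survives the removal of permitting or of forbidding conditions, even if right rules are allowed.

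Exact descriptions of the one-sided permitting and forbidding families remain open. In particular, we do not know whether Zetzsche's elimination of erasing rules \cite{Zet10} extends to one-sided permitting grammars. Our decision procedure gives no complexity bound. Finally, our simulation uses large forbidding sets, and it would be interesting to know what can be generated when each rule tests a single nonterminal.

\end{document}
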